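\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{thmR}{Representation Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corC}{Corollary C1}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}
\newtheorem*{thmF}{Theorem F}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\K}{\mathbb K}
\newcommand{\Om}{\Omega}
\newcommand{\bd}{\partial\Omega}
\newcommand{\M}{\mathfrak M^+(\partial\Omega)}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\nn}{\mathbf n}
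\newcommand{\tr}{\operatorname{tr}^*}

\begin{document}

\title[Moderate solutions with Hardy potential]{An elementary proof of the classification of moderate solutions of semilinear equations with Hardy potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Om\subset\R^N$ be a bounded $C^2$ domain, $\delta$ the distance to its boundary and $\mu$ a positive number below its Hardy constant. Marcus and Nguyen classified the moderate solutions of $-\Delta u-\mu\delta^{-2}u+u^q=0$ by their normalized boundary trace and found the critical exponent. We give a short proof of these results. It rests on one formula for the action of the linear operator on the functions $\delta(x)^a|x-y|^{-b}$, and on one integration by parts. It needs no boundary Harnack principle, no heat kernel or two-sided Green kernel estimates, and no fine Fatou theorem. The Martin kernel is identified and estimated along the way.
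\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Om\subset\R^N$, $N\ge2$, be a bounded $C^2$ domain and let $\delta(x)=\operatorname{dist}(x,\bd)$. This note concerns the equation
\begin{equation}\label{E}
-Lu+u^q=0\quad\text{in }\Om,\qquad L:=\Delta+\frac{\mu}{\delta^2},
\end{equation}
under the standing assumptions
\[
q>1,\qquad 0<\mu<C_H(\Om):=\inf_{0\ne w\in H^1_0(\Om)}\frac{\int_\Om|\nabla w|^2dx}{\int_\Om (w/\delta)^2dx}.
\]
One has $C_H(\Om)\le\frac14$, see \cite{MMP}. Hence the exponents
\[
\al_\pm:=\tfrac12\pm\sqrt{\tfrac14-\mu}
\]
satisfy $0<\al_-<\frac12<\al_+<1$ and $\al_++\al_-=1$. A \emph{solution} of \eqref{E} is a nonnegative function in $L^q_{loc}(\Om)$ that satisfies the equation in the sense of distributions. The words \emph{harmonic}, \emph{subharmonic} and \emph{superharmonic} refer to $L$: they mean $Lw=0$, $Lw\ge0$ and $Lw\le0$.

Let $G$ be the Green function of $-L$ in $\Om$ and fix $x_0\in\Om$. The Martin kernel is
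\begin{equation}\label{martin}
K(x,y):=\lim_{z\to y}\frac{G(x,z)}{G(x_0,z)},\qquad x\in\Om,\ y\in\bd.
\end{equation}
We write $\G[\tau]=\int_\Om G(\cdot,z)\,d\tau(z)$ and $\K[\nu]=\int_{\bd}K(\cdot,y)\,d\nu(y)$. The set of finite nonnegative measures on $\bd$ is $\M$, and $\|\nu\|$ is the mass of $\nu$. The existence of the limit \eqref{martin} and the next statement are due to Ancona \cite{An}. Both are reproved in Section~\ref{S:martin}.

\begin{thmR}
The map $\nu\mapsto\K[\nu]$ is a bijection from $\M$ onto the set of nonnegative harmonic functions in $\Om$.
\end{thmR}

For $\mu=0$, Gmira and V\'eron \cite{GmV} solved \eqref{E} with an arbitrary finite measure as boundary datum when $q<\frac{N+1}{N-1}$; the subsequent theory is described in \cite{MV}. The equation with Hardy potential was first studied by Bandle, Moroz and Reichel \cite{BMR}. For $\mu>0$ the usual boundary trace does not distinguish between positive harmonic functions, and Marcus and Nguyen \cite{MN} replaced it by the following notion. Put
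\[
\Om_\beta=\{x\in\Om:\delta<\beta\},\qquad D_\beta=\{x\in\Om:\delta>\beta\},\qquad \Sigma_\beta=\{x\in\Om:\delta=\beta\},
\]
and, with $dS$ denoting surface measure,
\[
d\sigma_\beta:=\beta^{-\al_-}\,dS|_{\Sigma_\beta},\qquad \|w\|_*:=\limsup_{\beta\to0}\int|w|\,d\sigma_\beta .
\]

\begin{definition}
A function $u$ has \emph{normalized boundary trace} $\tr(u)=\nu\in\M$ if $\|u-\K[\nu]\|_*=0$. A solution of \eqref{E} is \emph{moderate} if it has a harmonic majorant.
\end{definition}

The corresponding boundary value problem is
\begin{equation}\label{P}
-Lu+u^q=0\quad\text{in }\Om,\qquad \tr(u)=\nu .
\end{equation}
We write $L^p_{\delta^a}=L^p(\Om,\delta^adx)$ and
\[
X(\Om):=\{\zeta\in C^2(\Om):\ \delta^{-\al_+}\zeta\text{ and }\delta^{\al_-}L\zeta\text{ are bounded}\}.
\]
We shall prove the following results of \cite{MN}, which keep their original letters. The first group holds for every $q>1$.

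\begin{thmA}
For a solution $u$ of \eqref{E}, the following are equivalent.
\begin{itemize}
\item[(i)] $u$ is moderate.
\item[(ii)] $u$ has a normalized boundary trace.
\item[(iii)] $u\in L^q_{\delta^{\al_+}}$ and, for some $\nu\in\M$,
\begin{equation}\label{int}
u+\G[u^q]=\K[\nu].
\end{equation}
\end{itemize}
In that case $\nu=\tr(u)$. Moreover, a function $u\ge0$ solves \eqref{P} if and only if $u\in L^1_{\delta^{-\al_-}}\cap L^q_{\delta^{\al_+}}$ and
\begin{equation}\label{weak}
\int_\Om(-uL\zeta+u^q\zeta)\,dx=-\int_\Om\K[\nu]\,L\zeta\,dx\qquad\forall\zeta\in X(\Om).
\end{equation}
\end{thmA}

\begin{thmB}
If two solutions $u_1,u_2$ have normalized traces $\nu_1\le\nu_2$, then $u_1\le u_2$. In particular \eqref{P} has at most one solution $u_\nu$. It satisfies
\begin{equation}\label{apriori}
\int_\Om u_\nu\,\delta^{-\al_-}dx+\int_\Om u_\nu^q\,\delta^{\al_+}dx\le C\|\nu\|,
\end{equation}
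with $C$ independent of $\nu$ and $q$.
\end{thmB}

Inequality \eqref{apriori} restores an exponent $q$ that is missing in the arXiv version of \cite{MN}; see the final remark.

\begin{thmC}
If $\nu\in\M$ and $\K[\nu]\in L^q_{\delta^{\al_+}}$, then \eqref{P} has a solution.
\end{thmC}

\begin{corC}
Problem \eqref{P} has a solution whenever $d\nu=f\,dS$ with $0\le f\in L^1(\bd)$.
\end{corC}

\begin{thmD}
If $u$ solves \eqref{P}, then $u/\K[\nu]$ has non-tangential limit $1$ at $\nu$-almost every point of $\bd$.
\end{thmD}

The last two theorems show that the critical exponent is
\[
q_c:=\frac{N+\al_+}{N-1-\al_-}.
\]

\begin{thmE}
Let $q<q_c$.
\begin{itemize}
\item[(i)] Problem \eqref{P} has a solution for every $\nu\in\M$. Thus $\nu\mapsto u_\nu$ is a bijection from $\M$ onto the set of moderate solutions.
\item[(ii)] If $\nu_n\to\nu$ weakly in $\M$, then $u_{\nu_n}\to u_\nu$ in $L^1_{\delta^{-\al_-}}$ and in $L^q_{\delta^{\al_+}}$.
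\item[(iii)] If $\nu$ is a point mass of size $\kappa$ at $y\in\bd$, then $u_\nu(x)/K(x,y)\to\kappa$ as $x\to y$, with no restriction on the approach.
\end{itemize}
\end{thmE}

\begin{thmF}
If $q\ge q_c$ and $\nu$ has an atom, then \eqref{P} has no solution.
\end{thmF}

The proof in \cite{MN} has three deep inputs: Ancona's description of the Martin boundary, the two-sided estimate of $G$ that Filippas, Moschini and Tertikas \cite{FMT} deduced from heat kernel bounds, and the Fatou theorem for fine limits. It also uses weak $L^p$ estimates, regularized Green functions and the Keller--Osserman inequality. The theory was extended by Gkikas and V\'eron \cite{GkV}, by Marcus and Moroz \cite{MM}, and to other potentials in \cite{MN2,M2}. These works also start from sharp bounds for $G$, taken from \cite{FMT} or derived from the boundary Harnack principle as in \cite{M1}.

We use none of these results; the textbook facts that we do use are listed in Section~\ref{S:facts}. Instead of estimating $G$ and then integrating, we bound the three potentials that are needed directly, by explicit supersolutions (Lemma~\ref{L:bar}). The first potential is a test function, and gives an inequality for subharmonic functions (Lemma~\ref{L:key}) from which Theorems A and B follow. The second shows that Green potentials have trace zero. The third turns an explicit approximate kernel into the Martin kernel, and also gives Theorem E(iii). Theorem D then reduces to differentiation of measures and Theorem F to Jensen's inequality.

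Several ideas are borrowed. Barriers of the form $\delta^{\al_+}(1\pm\delta^\eps)$ are standard, see \cite{MMP,BMR}. Corollary~\ref{C:PL} is a Phragm\'en--Lindel\"of principle of the kind found in \cite{BMR} and, in integral form, in \cite{MM}. Our approximate kernel is modelled on the exact half-space solution \cite{BMM}, and correcting it is the usual parametrix method. Subtracting a maximal multiple to prove uniqueness of kernel functions is a classical device; compare \cite{HW,An}. So is the use of differentiation of measures in relative Fatou theorems; see for instance \cite{LP}. The approximation and compactness arguments for Theorem C, Corollary C1 and Theorem E(ii) are essentially those of \cite{MN}, as is the use of $(u_1-u_2)_+$ in Theorem B.

\section{The linear equation}

From now on
\[
\al:=\al_+,\qquad \gamma:=N-2+\al,\qquad m:=N-2+2\al .
\]
Thus $\al_-=1-\al$, $m>N-1$ and $q_c=1+2/\gamma$. We write $f\lesssim g$ for $f\le Cg$, and $f\sim g$ if also $g\lesssim f$. Constants never depend on the points $x,y,z$ or on $\beta$.

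\subsection{Standard facts}\label{S:facts}

\emph{Interior theory} \cite{GT}. On the balls $B_z:=B(z,\delta(z)/2)$, Harnack's inequality and the interior estimates for $L$ hold with scale invariant constants. In particular \cite[Theorem 9.20]{GT}, for $v\in C^2(\Om)$,
\begin{equation}\label{local}
|v(z)|\lesssim\delta(z)^{-N}\int_{B_z}|v|\,dx+\delta(z)^2\sup_{B_z}|Lv|.
\end{equation}
We also use Kato's inequality $Lw_+\ge\one_{\{w>0\}}Lw$.

\smallskip
\emph{The Green operator.} Since $\mu<C_H(\Om)$, the quadratic form of $-L$ is coercive on $H^1_0(\Om)$. So the weak maximum principle holds for $H^1$ functions in subdomains of $\Om$. The kernel $G$ is positive and symmetric, and is the increasing limit of the Green functions of the domains $D_\beta$. Consequently, for a measure $\tau$,
\begin{equation}\label{min}
s\ge0,\quad -Ls\ge\tau\ge0\qquad\Longrightarrow\qquad\G[\tau]\le s
\end{equation}
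almost everywhere, and everywhere if $s$ is continuous. If $\G[|\tau|]\not\equiv\infty$, then $-L\G[\tau]=\tau$, and $\G[\tau]$ is continuous when $\tau$ has a locally bounded density. If $f\in L^2(\Om)$, then $\G[f]\in H_0^1(\Om)$.

\smallskip
\emph{Martin's theorem} \cite[Section 7.1]{Pi}. This holds in any domain in which the operator has a Green function. The Martin boundary is the set of locally uniform limits of $G(\cdot,z)/G(x_0,z)$ as $z$ leaves every compact set. A positive harmonic function is \emph{minimal} if all its nonnegative harmonic minorants are multiples of it. The theorem says that every nonnegative harmonic function is the integral of the minimal elements of the Martin boundary against a unique finite nonnegative measure. It gives no information on what that boundary is.

\smallskip
\emph{Differentiation of measures} \cite[Theorem 2.12]{Mat}. If $\lambda,\nu$ are finite nonnegative measures on $\R^N$, then $\lambda(B(y,s))/\nu(B(y,s))$ has a finite limit as $s\to0$ for $\nu$-a.e.\ $y$. If $\lambda\perp\nu$, the limit is zero $\nu$-a.e.

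\smallskip
\emph{Geometry.} Let $\nn_y$ be the outer unit normal at $y$. Fix $\beta_0>0$ such that $\delta\in C^2(\overline{\Om_{2\beta_0}})$ and $(y,\beta)\mapsto y-\beta\nn_y$ is a $C^1$ diffeomorphism of $\bd\times[0,2\beta_0]$ onto $\overline{\Om_{2\beta_0}}$. Put $\Sigma_0=\bd$. For $0\le\beta<\beta_0$, a ball of radius $s$ meets $\Sigma_\beta$ in a set of area $\lesssim s^{N-1}$. Summing over dyadic annuli gives
\begin{equation}\label{surf}
\int_{\Sigma_\beta\setminus B(z,s)}|x-z|^{-m}\,dS_x\lesssim s^{1-2\al},\qquad z\in\R^N,\ s>0 .
\end{equation}

\subsection{Three barriers}

Fix $\rho\in C^2(\overline\Om)$ with $0<\rho\le\delta$ in $\Om$ and $\rho=\delta$ in $\Om_{\beta_0}$. For $y\in\bd$ put
\[
r:=|x-y|,\qquad k_y:=\rho^\al r^{-m}.
\]
Taylor's formula at $x$ and $\rho(y)=0$ give $\nabla\rho\cdot(x-y)=\rho+O(r^2)$. Insert this in the identity
\[
\frac{\Delta(\rho^ar^{-b})}{\rho^ar^{-b}}=\frac{a(a-1)|\nabla\rho|^2}{\rho^2}+\frac{a\Delta\rho}{\rho}-\frac{2ab\,\nabla\rho\cdot(x-y)}{\rho r^2}+\frac{b(b+2-N)}{r^2}.
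\]
Since $|\nabla\rho|=1$ in $\Om_{\beta_0}$ and all terms are bounded elsewhere, we obtain, in the whole of $\Om$,
\begin{equation}\label{formula}
\frac{L(\rho^ar^{-b})}{\rho^ar^{-b}}=\frac{(a-\al_+)(a-\al_-)}{\rho^2}+\frac{b(b+2-N-2a)}{r^2}+O\Big(\frac1\rho\Big).
\end{equation}
Both main terms vanish when $a=\al$ and $b\in\{0,m\}$. Hence
\begin{equation}\label{approx}
|L\rho^\al|\lesssim\delta^{\al-1},\qquad |Lk_y|\lesssim\delta^{-1}k_y .
\end{equation}
Taking $(a,b)=(\al+\frac12,0)$ as well, we find $\beta_1<\min\{\beta_0/2,\delta(x_0)\}$ such that the functions $\psi_\pm:=\rho^\al\pm\rho^{\al+1/2}$ satisfy
\begin{equation}\label{psi}
\psi_\pm\sim\delta^\al,\qquad \pm L\psi_\pm\ge\delta^{\al-1}\qquad\text{where }\delta\le\beta_1 .
\end{equation}

\begin{lemma}\label{L:bar}
Let $0<\beta<\beta_0$, $y\in\bd$ and $0<\eps<1$. The following hold in $\Om$.
\begin{itemize}
\item[(a)] The function $\phi:=\G[\delta^{\al-1}]\in C^2(\Om)$ satisfies $\phi\sim\delta^\al$ and $|\nabla\phi|\lesssim\delta^{\al-1}$.
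\item[(b)] $\G[\sigma_\beta]\lesssim\delta^\al$.
\item[(c)] $\G[\delta^{\eps-2}k_y]\le C_\eps\, r^\eps k_y$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) As $\al>\frac12$, we have $\delta^{\al-1}\in L^2(\Om)$ and $\phi,\rho^\al,\psi_\pm\in H^1_0(\Om)$. The weak maximum principle in $\Om$ and \eqref{approx} give $\rho^\al\lesssim\phi$. Choose $C\ge1$ with $\phi\le C\psi_-$ on $\Sigma_{\beta_1}$. The same principle and \eqref{psi} give $\phi\le C\psi_-$ in $\Om_{\beta_1}$. Thus $\phi\sim\delta^\al$. It follows that $|\Delta\phi|\lesssim\delta^{\al-2}$, and the interior gradient estimate gives the bound on $\nabla\phi$.

(b) Let $s=\min\{\rho^\al,\beta^{\al-1/2}\rho^{1/2}\}$. Off $\Sigma_\beta$ we have $-Ls\ge-C\delta^{\al-1}$, by \eqref{formula} with $b=0$ and $a=\al$ or $a=\frac12$. Across $\Sigma_\beta$ the derivative of $s$ in the direction $\nabla\delta$ drops from $\al\beta^{\al-1}$ to $\frac12\beta^{\al-1}$. Therefore $-L(s+C\phi)\ge(\al-\frac12)\sigma_\beta$. Now use \eqref{min} and (a).

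(c) Let $s=\big(\frac{2m}{m-\eps}r^\eps-\rho^\eps\big)k_y$, which is positive because $\rho\le r$. By \eqref{formula} with $(a,b)=(\al,m-\eps)$ and $(a,b)=(\al+\eps,m)$,
\[
\frac{-Ls}{k_y}=\eps(2\al-1+\eps)\rho^{\eps-2}+2\eps m\,\frac{r^\eps-\rho^\eps}{r^2}+O\Big(\frac1\rho\Big).
\]
The second term is nonnegative. The first absorbs the third in a strip along $\bd$ that does not depend on $y$, and outside this strip $k_y$ and $1/\rho$ are bounded. Hence $-L(s+C\phi)\ge c\,\delta^{\eps-2}k_y$ in $\Om$, with $c,C>0$ depending on $\eps$. Now use \eqref{min} and $s+C\phi\lesssim r^\eps k_y$.
\end{proof}

\subsection{Estimates for the normalized trace}

\begin{lemma}\label{L:key}
Let $w\ge0$ be subharmonic, so that $\tau=Lw$ is a nonnegative measure. Then, with constants independent of $w$,
\begin{equation}\label{key}
\int_\Om w\,\delta^{\al-1}dx+\int_\Om\delta^\al\,d\tau\ \lesssim\ \liminf_{\beta\to0}\,\beta^{\al-2}\!\int_{\{\beta<\delta<2\beta\}}w\,dx\ \lesssim\ \|w\|_* .
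\end{equation}
\end{lemma}

\begin{proof}
Let $\eta$ be smooth and nondecreasing, with $\eta=0$ on $[0,1]$ and $\eta=1$ on $[2,\infty)$. For $2\beta<\beta_0$ put $\eta_\beta=\eta(\delta/\beta)$. Then $\eta_\beta\phi\in C_c^2(\Om)$, and Lemma~\ref{L:bar}(a) gives
\[
L(\eta_\beta\phi)=-\eta_\beta\delta^{\al-1}+2\nabla\eta_\beta\cdot\nabla\phi+\phi\,\Delta\eta_\beta\le-\eta_\beta\delta^{\al-1}+C\beta^{\al-2}\one_{\{\beta<\delta<2\beta\}} .
\]
Insert this in $\int\eta_\beta\phi\,d\tau=\int wL(\eta_\beta\phi)\,dx$ and let $\beta\to0$. This proves the first inequality. The second follows from the coarea formula.
\end{proof}

\begin{corollary}\label{C:PL}
Let $w$ be harmonic, or nonnegative and subharmonic. If $\|w\|_*=0$, and in particular if $|w|\lesssim\delta^\al$, then $w=0$.
\end{corollary}

\begin{proof}
Apply \eqref{key} to $|w|$, and note that $\int\delta^\al d\sigma_\beta\lesssim\beta^{2\al-1}\to0$.
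\end{proof}

\begin{lemma}\label{L:pot}
If $\tau\ge0$ and $\int_\Om\delta^\al d\tau<\infty$, then $\G[\tau]\in L^1_{\delta^{\al-1}}$ and $\|\G[\tau]\|_*=0$.
\end{lemma}

\begin{proof}
By the symmetry of $G$,
\[
\int\G[\tau]\,\delta^{\al-1}dx=\int\phi\,d\tau<\infty,\qquad \int\G[\tau]\,d\sigma_\beta=\int\G[\sigma_\beta]\,d\tau .
\]
For fixed $z$, Harnack's inequality on $B_z$ gives $G(x,z)\le C_z\phi(x)$ for $x$ near $\bd$. Hence $\G[\sigma_\beta](z)\to0$ as $\beta\to0$. By Lemma~\ref{L:bar}(b), dominated convergence applies to the last integral.
\end{proof}

\subsection{The Martin kernel}\label{S:martin}

\begin{proposition}\label{P:K}
For every $y\in\bd$ the limit \eqref{martin} exists and is a minimal harmonic function, and
\begin{equation}\label{Kest}
K(x,y)\sim k_y(x)\sim\delta(x)^\al|x-y|^{-m}.
\end{equation}
Moreover, if $t=\delta(z)<\beta_1$, then
\begin{equation}\label{ball}
\G[\one_{B_z}](x)\lesssim t^{N+\al}\,\delta(x)^\al\,(t+|x-z|)^{-m},\qquad x\in\Om .
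\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: a harmonic function comparable to $k_y$.} Put
\[
H_y:=k_y+\G[Lk_y].
\]
By \eqref{approx} and Lemma~\ref{L:bar}(c) with $\eps=\frac12$, this function is well defined and harmonic, and $|H_y-k_y|\lesssim r^{1/2}k_y$. So $|H_y|\lesssim k_y$, and $H_y\ge k_y/2$ where $r\le r_0$, for some $r_0\in(0,\beta_1)$ independent of $y$. In particular $(H_y)_-\lesssim\delta^\al$, and Corollary~\ref{C:PL} gives $H_y\ge0$.

Harnack's inequality, started at $y-r_0\nn_y$, gives $H_y\gtrsim1$ on $\overline{D_{\beta_1}}$. Thus $c\psi_+<H_y$ on $\Sigma_{\beta_1}$, with $c>0$ independent of $y$. By \eqref{psi}, the function $(c\psi_+-H_y)_+\one_{\Om_{\beta_1}}$ is subharmonic in $\Om$ and $\lesssim\delta^\al$, so it vanishes. Hence $H_y\gtrsim\delta^\al$, which is the missing lower bound where $r>r_0$. The same comparison with $\psi_+$ applies to $G(x_0,\cdot)$. We have shown that
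\begin{equation}\label{H}
H_y\sim k_y,\qquad G(x_0,\cdot)\gtrsim\delta^\al .
\end{equation}

\emph{Step 2: potentials of balls.} Let $t=\delta(z)<\beta_1$, and let $z^*\in\bd$ be the point nearest to $z$. Integrating Lemma~\ref{L:bar}(b) over $t/2<\beta<3t/2$ gives
\begin{equation}\label{b1}
\G[\one_{B_z}]\lesssim t^{2-\al}\delta^\al .
\end{equation}
Let $h$ be any positive harmonic function. By \eqref{b1} and Harnack's inequality, there is a constant $C$, independent of $h$, such that
\begin{equation}\label{b2}
\G[\one_{B_z}]\le Ct^2\,h/h(z)
\end{equation}
holds strictly on $\overline{B_z}$. The positive part of the difference of the two sides is then subharmonic in $\Om$, and it is $\lesssim\delta^\al$. So \eqref{b2} holds throughout $\Om$. For $h=H_{z^*}$ we have $h(z)\sim t^{-\gamma}$, so that $\G[\one_{B_z}]\lesssim t^{N+\al}k_{z^*}$. Together with \eqref{b1}, this proves \eqref{ball}.

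If $\delta(x)\ge2t$, Harnack's inequality gives $G(x,z)\lesssim t^{-N}\G[\one_{B_z}](x)$. By \eqref{H} and \eqref{b2}, for such $x$ and every positive harmonic $h$,
\begin{equation}\label{quot}
t^\gamma h(z)\,\frac{G(x,z)}{G(x_0,z)}\lesssim h(x).
\end{equation}

\emph{Step 3: uniqueness.} Let $\mathcal C$ be the cone of nonnegative harmonic functions that are bounded by a multiple of $k_y$. By Harnack's inequality, the quotients in \eqref{martin} converge locally uniformly along a subsequence of any sequence $z\to y$. By \eqref{quot} with $h=H_{z^*}$, every such limit belongs to $\mathcal C$. It is therefore enough to show that $\mathcal C$ is a single ray. For then every limit equals $H_y/H_y(x_0)$, which is minimal and satisfies \eqref{Kest}.

Let $g\in\mathcal C$ be the limit along some sequence $z_n=y-t_n\nn_y$, $t_n\to0$, and let $h\in\mathcal C$. After subtracting $(\inf h/g)\,g$ from $h$, we may assume that $\inf h/g=0$, and we must show that $h=0$. If not, then $h>0$, and \eqref{quot} gives $\limsup t_n^\gamma h(z_n)\lesssim h(x)/g(x)$ for all $x$. Thus $t_n^\gamma h(z_n)\to0$.

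Fix $R>2$ and split the layer $\{t_n<\delta<2t_n\}$ into its parts inside and outside $B(y,Rt_n)$. For large $n$, the segment from $z_n$ to any point of the inner part stays in $D_{t_n/2}$, so $h\le C_Rh(z_n)$ on that part by Harnack's inequality. On the outer part we use $h\le C_hk_y$ and \eqref{surf}. This gives
\[
t_n^{\al-2}\int_{\{t_n<\delta<2t_n\}}h\,dx\le C_R'\,t_n^\gamma h(z_n)+C_h'R^{1-2\al}.
\]
Let $n\to\infty$ and then $R\to\infty$. By Lemma~\ref{L:key}, $h=0$.
\end{proof}

The map $y\mapsto K(\cdot,y)$ is continuous, because the limit \eqref{martin} exists at every boundary point. It is injective by \eqref{Kest}. So the Martin boundary is $\bd$, all its points are minimal, and Martin's theorem becomes the Representation Theorem. Together with Corollary~\ref{C:PL}, this shows that a function has at most one normalized trace. Finally, \eqref{Kest} and \eqref{surf} give
\begin{equation}\label{Knu}
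\K[\nu]\lesssim\|\nu\|\,\delta^{-\gamma},\qquad \int\K[\nu]\,d\sigma_\beta\lesssim\|\nu\|\quad(0<\beta<\beta_0).
\end{equation}
In particular $\K[\nu]\in L^1_{\delta^{\al-1}}$.

\section{The nonlinear equation}

A solution $u$ of \eqref{E} satisfies $\Delta u\ge-c^2u$ locally. So $e^{cs}u(x)$ is locally a subsolution of Laplace's equation in $(x,s)$, and $u$ is locally bounded. Hence $u$ has a $C^2$ representative, which we always use. By the strong maximum principle, either $u>0$ or $u\equiv0$.

\begin{proof}[\bf Proof of Theorem A]
By \eqref{Knu} and the Representation Theorem, each of (i) and (ii) implies $\|u\|_*<\infty$. Then $u\in L^q_{\delta^\al}$ by Lemma~\ref{L:key}. So $u+\G[u^q]$ is a nonnegative harmonic function, which gives (iii). Conversely, (iii) implies $u\le\K[\nu]$ and, by Lemma~\ref{L:pot}, $\tr(u)=\nu$.

In particular every solution of \eqref{P} lies in $L^1_{\delta^{\al-1}}\cap L^q_{\delta^\al}$. Since \eqref{int} implies \eqref{E}, it remains to show that \eqref{int} and \eqref{weak} are equivalent for $u\ge0$ in this space. Let $\zeta\in X(\Om)$ and $f=-L\zeta$, so that $|f|\lesssim\delta^{\al-1}$. The function $\zeta-\G[f]$ is harmonic, and its modulus is $\lesssim\delta^\al$ by Lemma~\ref{L:bar}(a). Hence $\zeta=\G[f]$ by Corollary~\ref{C:PL}. By Fubini's theorem, the identity in \eqref{weak} reads
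\[
\int_\Om\big(u+\G[u^q]-\K[\nu]\big)f\,dx=0 .
\]
Every $f\in C_c^\infty(\Om)$ occurs here, because $\G[f]\in X(\Om)$ for such $f$. The equivalence follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem B]
The function $w=(u_1-u_2)_+$ is subharmonic by Kato's inequality. Since $\K[\nu_1]\le\K[\nu_2]$, we have $w\le|u_1-\K[\nu_1]|+|u_2-\K[\nu_2]|$. So $\|w\|_*=0$, and $w=0$ by Corollary~\ref{C:PL}. Estimate \eqref{apriori} is \eqref{key} for $u_\nu$, combined with \eqref{Knu}.
\end{proof}

\begin{proof}[\bf Proof of Theorem C]
Put $h=\K[\nu]$. The functions $0$ and $h$ are a subsolution and a supersolution of \eqref{E}. So for small $\beta$ there is a solution $v_\beta$ in $D_\beta$ with $0\le v_\beta\le h$ and $v_\beta=h$ on $\Sigma_\beta$. The maximum principle in $D_\beta$ gives $h-v_\beta\le\G[h^q]$. By interior estimates, $v_\beta$ converges locally uniformly, along a sequence $\beta\to0$, to a solution $u$ with $0\le h-u\le\G[h^q]$. By Lemma~\ref{L:pot}, $\tr(u)=\nu$.
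\end{proof}

\begin{proof}[\bf Proof of Corollary C1]
Let $d\nu_n=\min\{f,n\}\,dS$. By \eqref{Kest} and \eqref{surf}, $\K[\nu_n]\lesssim n\delta^{1-\al}$, so $u_{\nu_n}$ exists by Theorem C. By Theorem B these solutions increase and converge in $L^1_{\delta^{\al-1}}\cap L^q_{\delta^\al}$. Pass to the limit in \eqref{weak}.
\end{proof}

\begin{proof}[\bf Proof of Theorem D]
Put $h=\K[\nu]$, $v=h-u=\G[u^q]$ and $d\lambda=\delta^\al u^q\,dx$. The measure $\lambda$ is finite and carried by $\Om$, so $\lambda\perp\nu$. Differentiating $\lambda$ and the surface measure of $\bd$ with respect to $\nu$, we see that for $\nu$-a.e.\ $y$,
\begin{equation}\label{diff}
\lambda(B(y,s))=o\big(\nu(B(y,s))\big),\qquad s^{N-1}=O\big(\nu(B(y,s))\big)\qquad(s\to0).
\end{equation}
Fix such a point $y$. For $\omega\in\{\lambda,\nu\}$ put
\[
I_\omega(t):=\int(t+|\xi-y|)^{-m}d\omega(\xi)=m\int_0^\infty\frac{\omega(B(y,s))}{(t+s)^{m+1}}\,ds .
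\]
As $t\to0$ we have $I_\nu(t)\ge(2t)^{-m}\nu(B(y,t))\to\infty$, because $m>N-1$. For any fixed $s_0>0$, the range $s>s_0$ contributes a bounded amount to $I_\lambda(t)$. So the first relation in \eqref{diff} gives $I_\lambda(t)=o(I_\nu(t))$.

Now let $z\to y$ with $|z-y|\le At$, where $t=\delta(z)$; constants may depend on $A$. By \eqref{Kest}, $h(z)\gtrsim t^\al I_\nu(t)$. By \eqref{ball} and the definition of $\lambda$,
\[
t^{-N}\int_{B_z}v\,dx=t^{-N}\int_\Om\G[\one_{B_z}]\,u^q\,dx\lesssim t^\al I_\lambda(t),\qquad t^{2-N}\int_{B_z}u^q\,dx\lesssim t^\al I_\lambda(t).
\]
Both quantities are therefore $o(h(z))$. Since $h\sim h(z)$ on $B_z$, the first bound shows that the mean of $u=h-v$ over $B_z$ is eventually $\gtrsim h(z)$. The second bound and Jensen's inequality then give $t^2h(z)^q=o(h(z))$. As $|Lv|=u^q\lesssim h(z)^q$ on $B_z$, inequality \eqref{local} yields $v(z)=o(h(z))$.
\end{proof}

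\begin{proof}[\bf Proof of Theorem E]
The condition $q<q_c$ means that $(q-1)\gamma\le2-\eps$ for some $\eps\in(0,1)$. Let $h=\K[\nu]$. By \eqref{Knu}, with constants depending on $q$,
\begin{equation}\label{sub}
h^q\lesssim\|\nu\|^{q-1}\delta^{\eps-2}h .
\end{equation}
The coarea formula and \eqref{Knu} now give, for $\beta<\beta_0$,
\begin{equation}\label{tail}
\int_{\Om_\beta}h\,\delta^{\al-1}dx\lesssim\|\nu\|\,\beta,\qquad \int_{\Om_\beta}h^q\delta^\al dx\lesssim\|\nu\|^q\beta^\eps .
\end{equation}

(i) By \eqref{tail}, Theorem C applies. Theorems A and B give the bijection.

(ii) The masses $\|\nu_n\|$ are bounded, so the functions $u_{\nu_n}\le\K[\nu_n]$ are locally uniformly bounded. Also $\K[\nu_n]\to h$ pointwise. By interior estimates, every subsequence of $(u_{\nu_n})$ has a further subsequence that converges locally uniformly to some $u$. By \eqref{tail} for $\nu_n$, this convergence also holds in $L^1_{\delta^{\al-1}}\cap L^q_{\delta^\al}$, and $\K[\nu_n]\to h$ in $L^1_{\delta^{\al-1}}$. Hence $u$ satisfies \eqref{weak}, so $u=u_\nu$ and the whole sequence converges.

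(iii) By \eqref{int}, \eqref{sub}, \eqref{Kest} and Lemma~\ref{L:bar}(c),
\[
0\le\kappa K(\cdot,y)-u_\nu\le\G[h^q]\lesssim\kappa^q\,\G[\delta^{\eps-2}k_y]\lesssim\kappa^q\,r^\eps K(\cdot,y).\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem F]
Suppose that $u$ solves \eqref{P} and that $\nu(\{y\})>0$; constants may depend on this mass. The set $S_\beta=\Sigma_\beta\cap B(y,2\beta)$ has area $\sim\beta^{N-1}$, and $\K[\nu]\gtrsim\beta^{-\gamma}$ on it by \eqref{Kest}. By the definition of the trace, the mean of $|u-\K[\nu]|$ over $S_\beta$ is $o(\beta^{1-\al}\beta^{1-N})=o(\beta^{-\gamma})$. So the mean of $u$ over $S_\beta$ is $\gtrsim\beta^{-\gamma}$ for all $\beta$ below some $\beta_2>0$. By Jensen's inequality and the coarea formula,
\[
\int_\Om u^q\delta^\al dx\gtrsim\int_0^{\beta_2}\beta^{\,N-1+\al-q\gamma}\,d\beta .
\]
The left side is finite by \eqref{apriori}. Hence $q\gamma<N+\al$, that is, $q<q_c$.
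\end{proof}

\begin{remark}
In the arXiv version of \cite{MN}, the second term of \eqref{apriori} is printed as $\|u_\nu\|_{L^q_{\delta^\al}}$, although the argument given there bounds the $q$-th power of this norm. For $q<q_c$ the printed form also holds, with a constant depending on $q$, by \eqref{Knu} and \eqref{tail}. For $q\ge q_c$ it is false. Indeed, if $\nu$ has a bounded density, then $u_{s\nu}/s\to\K[\nu]$ as $s\to0$, by \eqref{int}. The printed form and Fatou's lemma would give $\|\K[\nu]\|_{L^q_{\delta^\al}}\lesssim\|\nu\|$ for such $\nu$, and then for point masses by approximation. This contradicts Theorems C and F.
\end{remark}

\end{document}
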